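# Complete sets of wave functions and the exact number of bound states for multi line soliton potentials of the NVN equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi line solitons of the Nizhnik–Veselov–Novikov (NVN) equation with background $-\epsilon$ are studied as potentials of the perturbed telegraph and two-dimensional Schrödinger equations. For regular non-resonant solitons with any number of lines, and for any real $\epsilon$, all polynomially bounded wave functions are found. They are the dressed free waves together with two guided waves for each line of a specified type.

For the Schrödinger equation the energy $E=-2\epsilon$ is never an eigenvalue. If $E$ lies below the transverse levels of all $N$ valleys, it lies in a spectral gap that is uniform in time. The number of bound states below $E$ then equals the number of pairs of lines satisfying one explicit angle inequality. Every value from $0$ to $N(N-1)/2$ occurs.

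## 1. Introduction

Soliton solutions of integrable equations are also solvable potentials of linear equations. In one dimension this connection is completely understood: an $n$-soliton potential of the KdV equation has exactly $n$ bound states, and all its wave functions are known. In two dimensions the corresponding equation is the NVN equation

$$u_t+\kappa_1u_{\xi\xi\xi}+\kappa_2u_{\eta\eta\eta}+3\kappa_1(u\,\partial_\eta^{-1}u_\xi)_\xi+3\kappa_2(u\,\partial_\xi^{-1}u_\eta)_\eta=0,\tag{1.1}$$

where $\xi=x+\sigma y$ and $\eta=x-\sigma y$. The hyperbolic version NVN-II ($\sigma=1$, real $\kappa_1,\kappa_2$) is due to Nizhnik [1]. The elliptic version NVN-I ($\sigma=\mathrm i$, $\kappa_2=\bar\kappa_1$) is due to Veselov and Novikov [2]. The first auxiliary linear problem is

$$(\partial_\xi\partial_\eta+u)\psi=0,\qquad u=\tilde u-\epsilon .\tag{1.2}$$

For $\sigma=1$ it is a perturbed telegraph equation. For $\sigma=\mathrm i$ it is the Schrödinger equation

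$$H\psi=E\psi,\qquad H=-\tfrac12\Delta+V,\quad V=-2\tilde u,\quad E=-2\epsilon .\tag{1.3}$$

Basalaev, Dubrovsky and Topovsky [3] constructed the multi line solitons of types $[L,N]$ by $\bar\partial$-dressing. They computed wave functions for one line and for special pairs of lines, and left the quantum mechanics of multi line potentials for later study. Their superpositions were extended to more lines in [4]. Pfaffian formulas for Moutard transformations go back to Athorne and Nimmo [5]. Chang [6] combined them with Schur's identity to study the crossings of line solitons. Darboux transformations on soliton backgrounds for the nonstationary Schrödinger equation are developed in [7].

These works produce solutions of (1.2). They do not show that the list of solutions is complete, nor do they locate $E$ in the spectrum of $H$. For finite-gap potentials with an M-curve, $E$ is known to lie below the ground state, while levels above it are less well understood [2, 8]. The discrete spectrum of certain decaying Moutard potentials was studied numerically in [9]. The closest exact count known to us concerns a different operator: Liu and Wei [10] proved that the $2n$-end solutions of the elliptic sine-Gordon equation have Morse index $n(n-1)/2$. We borrow from them the idea of counting after the crossings have been moved far apart.

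The present paper gives two results which, to our knowledge, are new. Both hold for regular non-resonant solitons with any number of lines.

* Theorem 1 describes all polynomially bounded solutions of (1.2), for both versions and all real $\epsilon$.
* Theorem 2 concerns the $[0,N]$ potentials of (1.3). Let the $j$-th valley have depth $k_j^2<-2E$, and let $\theta_{jl}\in[0,\pi/2]$ be the angle between two valleys. Then the number of eigenvalues below $E$ is

$$b=\#\Big\{j<l:\ \theta_{jl}>\arccos\frac{k_j}{\sqrt{-2E}}+\arccos\frac{k_l}{\sqrt{-2E}}\Big\}.\tag{1.4}$$

Section 2 presents the dressing in an invertible form. Section 3 contains the explicit formulas and the potentiality, reality and regularity conditions. Completeness is proved in section 4 and applied to the Schrödinger equation in section 5. Formula (1.4) is proved in section 6.

## 2. Basic ingredients of the dressing and general Pfaffian formulas

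This section is a form of the Moutard transformation of [5]. We give the proofs because the inverse transformation is needed later. Time is a parameter, and $d$ acts on $\xi,\eta$.

For a point $P=(\alpha,\beta)\in\mathbb C^2$ with $\alpha\beta=\epsilon$ put

$$e_P=\exp\big[\alpha\xi+\beta\eta-(\kappa_1\alpha^3+\kappa_2\beta^3)t\big].$$

It solves the free equation $f_{\xi\eta}=\epsilon f$. For two functions define

$$\omega(g,f)=(gf_\xi-g_\xi f)\,d\xi-(gf_\eta-g_\eta f)\,d\eta .$$

This form is closed exactly when $gf_{\xi\eta}=g_{\xi\eta}f$.

For $P\ne-P'$ there is a unique number $s=s(P,P')$ with $\alpha-\alpha'=s(\alpha+\alpha')$ and $\beta'-\beta=s(\beta+\beta')$. It satisfies

$$\omega(e_{P'},e_P)=s(P,P')\,d(e_Pe_{P'}).\tag{2.1}$$

Fix constants $\gamma_1,\dots,\gamma_n\neq0$ and points $P_1,\dots,P_{2n}$. The pair $(P_{2j-1},P_{2j})$ describes the $j$-th line, and $i'$ denotes the partner of an index $i$ in its pair. We always assume *non-resonance*: the $4n$ points $\pm P_i$ are distinct, and $P_i,P_{i'}$ are linearly independent. The second requirement follows from the first when $\epsilon\neq0$.

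Let $e$ be the column with entries $e_i=e_{P_i}$. Define the skew matrices

$$M=\Gamma+\Omega,\qquad \Gamma=\bigoplus_{j=1}^n\frac1{\gamma_j}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Omega_{ih}=s(P_h,P_i)\,e_ie_h ,$$

and, wherever $M$ is invertible, put

$$\tau=\gamma_1\cdots\gamma_n\operatorname{Pf}M,\qquad \Phi=M^{-1}e,\qquad u=-\epsilon+2\partial_\xi\partial_\eta\ln\tau .\tag{2.2}$$

A dot denotes the bilinear scalar product. By (2.1),

$$M_\xi=e\,e_\xi^T-e_\xi e^T,\qquad M_\eta=e_\eta e^T-e\,e_\eta^T .$$

Let $\ell=\ln\tau$. Skew symmetry and the identity $d\ell=\frac12\operatorname{tr}(M^{-1}dM)$ give

$$e\cdot\Phi=0,\qquad e_\xi\cdot\Phi=-e\cdot\Phi_\xi=\ell_\xi,\qquad e_\eta\cdot\Phi=-e\cdot\Phi_\eta=-\ell_\eta .\tag{2.3}$$

Differentiation of $M\Phi=e$ now yields

$$M\Phi_\xi=e_\xi-\ell_\xi e,\qquad M\Phi_\eta=e_\eta-\ell_\eta e .\tag{2.4}$$

From (2.3) we get $e_\eta\cdot\Phi_\xi=-\ell_{\xi\eta}$, and hence $M_\eta\Phi_\xi=\ell_{\xi\eta}e-\ell_\xi e_\eta$. The $\eta$-derivative of the first equation in (2.4) therefore reads $M\Phi_{\xi\eta}=(\epsilon-2\ell_{\xi\eta})e$. Thus every $\Phi_i$ solves (1.2).

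**Lemma 1.** Let scalar functions $f_0,f$ and columns $v,w$ be related by

$$v=Mw,\quad f_0=f+e\cdot w,\qquad\text{or equivalently}\qquad w=M^{-1}v,\quad f=f_0+v\cdot\Phi .\tag{2.5}$$

Then $dv=\omega(e,f_0)$ if and only if $dw=\omega(\Phi,f)$. When these equations hold, $f_0$ solves the free equation and $f$ solves (1.2).

*Proof.* Substitution of (2.5), followed by (2.3) and (2.4), gives

$$\begin{aligned}
v_\xi-(ef_{0\xi}-e_\xi f_0)&=(M-ee^T)w_\xi-(ef_\xi-e_\xi f)=(M-ee^T)\big[w_\xi-(\Phi f_\xi-\Phi_\xi f)\big],\\
v_\eta+(ef_{0\eta}-e_\eta f_0)&=(M+ee^T)w_\eta+(ef_\eta-e_\eta f)=(M+ee^T)\big[w_\eta+(\Phi f_\eta-\Phi_\eta f)\big].
\end{aligned}$$

The matrices $M\mp ee^T$ are invertible, since their determinants equal $(1\mp e\cdot\Phi)\det M=\det M$. This proves the equivalence. The last assertion follows because exact forms are closed and the columns $e,\Phi$ never vanish. ∎

## 3. Potentiality, reality and regularity. General formulas for $n$ line solitons

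**3.1 Soliton and wave functions.** Introduce

$$r_j(P)=s(P,P_{2j-1})\,s(P,P_{2j}),\qquad A_{jl}=r_j(P_{2l-1})\,r_j(P_{2l}),$$

$$p_j=\gamma_j\,s(P_{2j},P_{2j-1}),\qquad X_j=p_j\,e_{2j-1}e_{2j}.$$

For $S\subset\{1,\dots,n\}$ let $X_S=\prod_{j\in S}X_j$ and $A_S=\prod_{j<l,\ j,l\in S}A_{jl}$. We use Schur's identity

$$\operatorname{Pf}\Big(\frac{x_h-x_i}{x_h+x_i}\Big)=\prod_{i<h}\frac{x_h-x_i}{x_h+x_i}$$

for an even number of variables. Expanding $\operatorname{Pf}(\Gamma+\Omega)$ in the blocks of $\Gamma$ gives the Hirota form

$$\tau=\sum_SA_SX_S .\tag{3.1}$$

For $P\neq-P_i$ apply Lemma 1 with $f_0=e_P$ and $v_i=s(P,P_i)e_ie_P$. The resulting wave function $\psi(P)=e_P+v^TM^{-1}e$ is a ratio of Pfaffians. The denominator is $\operatorname{Pf}M$. The numerator is the Pfaffian of $M$ bordered by the columns $v,e$, with corner entry $e_P$. The same expansion, with the two extra Schur variables $\alpha$ and $\infty$, gives

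$$\psi(P)=\frac{e_P}{\tau}\sum_SA_SX_S\prod_{j\in S}r_j(P).\tag{3.2}$$

For $\epsilon=0$ both formulas follow by continuity. At $P=P_i$ the column $v$ is the $i$-th column of $\Omega$, so

$$\psi(P_i)=e_i-(\Omega\Phi)_i=(\Gamma\Phi)_i .\tag{3.3}$$

**3.2 Potentiality.** For $\epsilon\neq0$, the relation $e\cdot\Phi=0$ gives

$$\chi:=\frac{\psi(P)}{e_P}=1-\sum_i\frac{2\alpha_ie_i\Phi_i}{\alpha+\alpha_i}.$$

Put $\alpha=\mathrm i\lambda$, $\alpha_{2j-1}=\mathrm i\mu_j$, $\alpha_{2j}=-\mathrm i\lambda_j$ and $\gamma_j=-\mathrm ia_j$. With (3.3), this is the linear system of [3] for the paired delta kernel. So (2.2) is the multi line soliton of [3], and it solves (1.1) (see also [5, 6]). The potentiality condition, checked in [3] for weak fields, holds exactly for every $n$, since $\chi|_{\alpha=0}=1-2e\cdot\Phi=1$.

**3.3 Reality.** Define $P^*$ by $\overline{e_P}=e_{P^*}$. Thus $P^*=(\bar\alpha,\bar\beta)$ for NVN-II and $P^*=(\bar\beta,\bar\alpha)$ for NVN-I. As in [3], we take every $p_j$ real and every line of one of two types:

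* a *guiding* line has $P_i^*=P_{i'}$;
* a *non-guiding* line has $P_i^*=P_i$ and $P_{i'}^*=P_{i'}$.

In the notation $[L,N]$ of [3], the number $g$ of guiding lines is $N$ for NVN-II and $L$ for NVN-I.

In both versions $r_j(P^*)=\overline{r_j(P)}$. Hence all $A_{jl}$ are real. If the line $l$ is guiding, then $A_{jl}=|r_j(P_{2l})|^2>0$.

**3.4 Regularity.** We call the soliton *regular* if all $p_j>0$ and all $A_{jl}>0$. Then $\tau>0$, and we write $X_j=e^{\varphi_j}$.

For generic data this condition is also necessary for $\tau$ to have no zeros in space-time. Suppose any three (any two, if $n=2$) of the space-time gradients of the $\ln|X_j|$ are independent. Move along a straight line on which $X_j$ and $X_l$ are constant. Every other $|X|$ tends to $\infty$, say for the indices in $T$, or to $0$. Then

$$\frac{\tau}{A_TX_T}\to1+B_jX_j+B_lX_l+A_{jl}B_jB_lX_jX_l,\qquad B_j=\prod_{h\in T}A_{jh}.$$

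If $\tau$ has no zeros, this limit cannot change sign as $|X_j|,|X_l|$ range over all positive values. Each of its four terms dominates somewhere, so all four are positive. Hence all $A_{jl}>0$, and then all $p_j>0$.

From now on the soliton is regular. Then $\tau$ is comparable with $\prod_j(1+X_j)$, and all derivatives of $\ln\tau$ are bounded. If $i$ belongs to the $j$-th pair, then $r_j(P_i)=0$, so only sets $S\not\ni j$ contribute to (3.2). With (3.3) this gives

$$|\psi(P_i)|+|\nabla\psi(P_i)|\le\frac{C|e_i|}{1+X_j},\qquad |\Phi_i|+|\nabla\Phi_i|\le\frac C{|e_i|}.\tag{3.4}$$

For a guiding line $|e_i|^2=X_j/p_j$. The first bound then becomes $C/\cosh(\varphi_j/2)$, and we call $\psi(P_i)$ a *guided wave*.

## 4. Complete sets of wave functions for NVN-II and NVN-I

Fix $t$ and $\nu\ge0$, and write $\mathbf x=(x,y)$. Let $\mathcal W_\nu(u)$ be the space of smooth solutions of (1.2) with

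$$|f|+|\nabla f|\le C(1+|\mathbf x|)^\nu .$$

The free solutions with this bound form $\mathcal W_\nu(-\epsilon)$.

No $|e_i|$ is constant, so there is a real vector $\mathbf d_i$ along which it decays exponentially. A closed form with coefficients $O((1+|\mathbf x|)^\nu|e_i|^{\pm1})$ has a unique primitive with the same bound. It is obtained by integrating from infinity along the ray from $\mathbf x$ in the direction $\pm\mathbf d_i$. We call it the *normalized primitive*.

For $f_0\in\mathcal W_\nu(-\epsilon)$ let $v^0_i$ be the normalized primitive of $\omega(e_i,f_0)$, and define

$$Df_0=f_0+v^0\cdot\Phi .$$

By Lemma 1 and (3.4), $Df_0\in\mathcal W_\nu(u)$. For a bounded plane wave, $De_P=\psi(P)$.

**Theorem 1.** For every regular non-resonant soliton of either version and every real $\epsilon$, the map $D$ is injective and

$$\mathcal W_\nu(u)=D\,\mathcal W_\nu(-\epsilon)\ \oplus\ \operatorname{span}\{\psi(P_i):\ P_i\text{ belongs to a guiding line}\}.\tag{4.1}$$

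The second summand has dimension $2g$. For NVN-I, equation (1.2) has no nonzero solution in $L^2(\mathbb R^2)$.

*Proof.* Let $f\in\mathcal W_\nu(u)$. By (3.4) the form $\omega(\Phi_i,f)$ has a normalized primitive $w_i$, and

$$Z:=\sum_h|e_hw_h|\le C(1+|\mathbf x|)^\nu .$$

The same bound holds for $\nabla(e_hw_h)$. By Lemma 1, $f_0=f+e\cdot w$ belongs to $\mathcal W_\nu(-\epsilon)$, and $v=Mw$ is a primitive of $\omega(e,f_0)$. Hence $v=v^0+c$ with a constant column $c$, and

$$f=Df_0+c\cdot\Phi .$$

From $v=\Gamma w+\Omega w$ we obtain

$$|v_i|\le C\big(|e_{i'}|^{-1}+|e_i|\big)Z .\tag{4.2}$$

Consequently

$$|c_i|\le C(1+|\mathbf x|)^\nu\big(|e_{i'}|^{-1}+|e_i|\big).$$

For a non-guiding line, $e_i$ and $e_{i'}$ are real exponentials with independent gradients. There is a direction in which the first decays and the second grows, so $c_i=0$. By (3.3), $c\cdot\Phi$ is therefore a combination of guided waves.

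Next suppose that $Df_0+c\cdot\Phi=0$. Lemma 1 with $v=v^0+c$ and $f=0$ shows that $w$ is constant and $f_0=e\cdot w$. The $e_i$ are distinct exponentials, and each grows in some direction. A finite difference operator can annihilate all of them except a chosen one, and it preserves polynomial bounds. Hence $w=0$, and so $f_0=0$ and $c=0$. This proves injectivity, directness of the sum and the value of the dimension.

Finally, let $f\in L^2$ solve (1.3). Elliptic regularity gives $f\in\mathcal W_0(u)$ and $\nabla f\in L^2$. For some $a>0$,

$$|e_iw_i|(\mathbf x)\le C\int_0^\infty e^{-a\rho}\,(|f|+|\nabla f|)(\mathbf x-\rho\,\mathbf d_i)\,d\rho .$$

By Minkowski's inequality $Z\in L^2$. Thus $f_0$ is a free solution in $L^2$, and it vanishes by the Fourier transform. Then $c=v$. For a guiding line, (4.2) gives $|c_i|\le CZ$ on the strip $|\varphi_j|\le1$. The strip has infinite area, so $c_i=0$. Hence $f=0$. ∎

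## 5. Stationary states in the soliton potentials of NVN-I

**5.1 Parameters.** Put $m^2=4\epsilon=-2E$. Write the spatial part of $e_P$ as $e^{\mathbf q\cdot\mathbf x}$, so that $\mathbf q\cdot\mathbf q=m^2$. The two points of the $j$-th line correspond to

$$\mathbf q_j^\pm=\mathbf k_j\pm\sqrt{m^2-k_j^2}\ \mathbf t_j .$$

Here $\mathbf k_j$ is real and nonzero, $k_j=|\mathbf k_j|$, and $\mathbf t_j$ is a real unit vector orthogonal to $\mathbf k_j$. Then $\varphi_j=2\mathbf k_j\cdot\mathbf x+\phi_j$, and time only shifts the phases $\phi_j$.

A single line gives $V=-k_j^2/\cosh^2(\varphi_j/2)$, with transverse level $-k_j^2/2$. The line is guiding exactly when this level is below $E$.

Multiply the numerator and denominator of $r_j$ by $(\beta_{2j-1}+\beta_{2j})/\alpha$. This gives the first formula below, by continuity also for $\epsilon=0$. The second follows from $A_{jl}=r_j(\mathbf q_l^+)r_j(\mathbf q_l^-)$:

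$$r_j(\mathbf q)=\frac{\mathbf q\cdot\mathbf k_j-k_j^2}{\mathbf q\cdot\mathbf k_j+k_j^2},\qquad
A_{jl}=\frac{|\mathbf k_j-\mathbf k_l|^2-m^2\sin^2\theta_{jl}}{|\mathbf k_j+\mathbf k_l|^2-m^2\sin^2\theta_{jl}} .\tag{5.1}$$

Non-resonance means that $k_j^2\neq m^2$ and that no numerator or denominator of an $A_{jl}$ vanishes.

**5.2 All bounded states.** For (1.3), a polynomial bound on $f$ implies the same bound on $\nabla f$. Theorem 1 gives the following.

* If $E<0$, the free equation has no nonzero tempered solution. All polynomially bounded solutions of (1.3) are then combinations of the $2g$ guided waves.
* If $E=0$, every line is guiding and the bounded free solutions are constants. The bounded solutions of (1.3) form a space of dimension $2n+1$.
* If $E>0$, every line is guiding. The bounded solutions are the sums of dressed bounded Helmholtz solutions and combinations of the $2n$ guided waves.

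**5.3 Transmission.** Let the line $j$ be guiding and not parallel to any other line. At the two ends of its valley, let $T_\pm$ be the sets of indices $l$ with $X_l\to\infty$. Put $Q_\pm=\prod_{l\in T_\pm}r_l(P_{2j-1})$. Since $A_{jl}=|r_l(P_{2j-1})|^2$, formula (3.2) gives at these ends

$$\psi(P_{2j-1})=\frac{Q_\pm}{|Q_\pm|}\,\frac{e_{2j-1}/|e_{2j-1}|}{2\sqrt{p_j}\,\cosh(\varphi_j/2+\ln|Q_\pm|)}+o(1).$$

The amplitude is the same at both ends, and by (3.4) the wave decays exponentially away from its own valley. It therefore passes all crossings with only a change of phase.

For a bounded plane wave, $P^*=-P$. Since $r_j(-P)=1/r_j(P)$, we have $|r_j(P)|=1$. So a plane wave also acquires only a phase at each valley.

## 6. Bound states of the $[0,N]$ potentials

Now let $E<0$ and $g=0$, so that $0<k_j<m$ for all $N=n$ lines. Put

$$\delta_j=\arccos\frac{k_j}m\in\Big(0,\frac\pi2\Big),\qquad G=m^2-\max_jk_j^2>0,\qquad \mathcal L=2(H-E)=-\Delta+2V+m^2 .$$

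Let $\operatorname{ind}\mathcal L$ be the number of negative eigenvalues, counted with multiplicity.

**6.1 Three types of crossing.** Let $\vartheta$ be the angle between the vectors $\mathbf k_j$ and $\mathbf k_l$. Then

$$|\mathbf k_j\mp\mathbf k_l|^2-m^2\sin^2\vartheta=m^2\big(\cos\vartheta\mp\cos(\delta_j-\delta_l)\big)\big(\cos\vartheta\mp\cos(\delta_j+\delta_l)\big).$$

Hence $A_{jl}>0$ in exactly three mutually exclusive cases:

$$\text{(P)}\ \ \theta_{jl}<|\delta_j-\delta_l|,\qquad \text{(O)}\ \ \theta_{jl}>\pi-\delta_j-\delta_l,\qquad \text{(B)}\ \ \theta_{jl}>\delta_j+\delta_l .$$

The first two are the P- and O-type crossings studied in [6]. In both of them $\theta_{jl}<\delta_j+\delta_l$.

**Theorem 2.** Consider a regular non-resonant $[0,N]$ soliton of NVN-I. There is an open interval around $E$, independent of the phases $\phi_j$ and hence of time, that contains no spectrum of $H$. The spectrum below $E$ consists of exactly $b$ eigenvalues, counted with multiplicity, where $b$ is the number (1.4) of pairs of type (B).

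The proof occupies subsections 6.2–6.5.

**6.2 Positive solutions.** Let $\mathbf q$ be real with $|\mathbf q|=m$. Suppose that for each $j$ it makes an angle smaller than $\delta_j$ with $\mathbf k_j$ or with $-\mathbf k_j$. Then all $r_j(\mathbf q)>0$ by (5.1), and (3.2) is a positive solution $\psi$ of $\mathcal L\psi=0$. For test functions $f$,

$$(f,\mathcal Lf)=\int\psi^2|\nabla(f/\psi)|^2\ge0 .$$

This has two consequences.

(a) For two lines of type (P) or (O) such a $\mathbf q$ exists, because $\theta_{jl}<\delta_j+\delta_l$. Hence $\mathcal L\ge0$.

(b) If all lines are parallel, then $\mathcal L\ge G$. Indeed, by (5.1) the potential then does not depend on $m$. We may replace $m$ by any $m'>\max k_j$ and take $\mathbf q$ parallel to the $\mathbf k_j$. This gives $-\Delta+2V\ge-m'^2$. Now let $m'\downarrow\max k_j$.

**6.3 Local limits and the spectral gap.** Consider a sequence of soliton potentials $V_R$, $R\to\infty$. Their vectors $\mathbf k_j$ converge to a regular non-resonant system with all $k_j<m$, and $G$ refers to this limit. The phases are arbitrary. The $V_R$ are uniformly bounded.

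Given points $\mathbf y_R$, pass to a subsequence along which every $\varphi_j(\mathbf y_R)$ converges in $[-\infty,\infty]$. Let $J$ be the set of indices with finite limit, and $T$ the set with limit $+\infty$. Divide (3.1) by $A_TX_T$, which does not change the potential. We see that $V_R(\mathbf y_R+\cdot)$ converges locally uniformly to the soliton potential formed by the lines in $J$, with phases

$$\lim\varphi_j(\mathbf y_R)+\sum_{l\in T}\ln A_{jl}.$$

We call this a *local limit*. If $J$ contains two lines that are non-parallel in the limit, then $\mathbf y_R$ stays at bounded distance from the point $\varphi_j=\varphi_l=0$.

Finitely many sequences $\mathbf x_R^a$ will be called *centres* if three conditions hold:

1. Their mutual distances tend to infinity.
2. Each $V_R(\mathbf x_R^a+\cdot)$ converges locally uniformly to a soliton potential. Its operator is denoted by $\mathcal L^a$.
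3. Every local limit at points that move away from all the $\mathbf x_R^a$ consists of parallel lines, possibly none.

Given centres, there is $\rho_0$ such that for large $R$

$$(f,\mathcal L_Rf)\ge\tfrac G2\|f\|^2\quad\text{if }f\text{ vanishes on all discs }|\mathbf x-\mathbf x_R^a|<\rho_0 .\tag{6.1}$$

To prove this, choose a real $\zeta\in C_0^\infty$ with $\|\zeta\|=1$ and $\|\nabla\zeta\|^2\le G/4$. Let $\zeta_{\mathbf y}$ be its translates. Then

$$(f,\mathcal L_Rf)=\int(\zeta_{\mathbf y}f,\mathcal L_R\,\zeta_{\mathbf y}f)\,d\mathbf y-\|\nabla\zeta\|^2\|f\|^2 .$$

If $R$ is large and $\mathbf y$ is far from the centres, then on $\operatorname{supp}\zeta_{\mathbf y}$ the potential $V_R$ is within $G/8$ of a potential of parallel lines. Otherwise a subsequence would contradict condition 3. By (b), the integrand is at least $\frac{3G}4\|\zeta_{\mathbf y}f\|^2$, which proves (6.1).

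For a constant sequence the origin is a centre. Persson's theorem [11] states that the bottom of the essential spectrum is the supremum, over compact sets, of the lower bound of the form outside the set. So (6.1) shows that the spectrum of $\mathcal L$ below $G/2$ is discrete, for all phases. In particular $\operatorname{ind}\mathcal L$ is finite.

Suppose that for some sequence of phases there were eigenvalues tending to $0$. Normalize the eigenfunctions by $\sup|f_R|=1$ and choose $\mathbf y_R$ with $|f_R(\mathbf y_R)|\ge\frac12$. By elliptic estimates, a subsequence of $f_R(\mathbf y_R+\cdot)$ converges locally to a nonzero bounded solution of (1.3) for a local limit. That limit has no guiding lines, so this contradicts subsection 5.2. The uniform gap is proved.

**6.4 Additivity.** We show that, given centres,

$$\operatorname{ind}\mathcal L_R=\sum_a\operatorname{ind}\mathcal L^a\quad\text{for large }R.\tag{6.2}$$

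For each $a$ choose a subspace of $C_0^\infty$ of dimension $\operatorname{ind}\mathcal L^a$ on which $\mathcal L^a$ is negative definite. Translate it to $\mathbf x_R^a$. For large $R$ the supports for different $a$ are disjoint, and $\mathcal L_R$ is negative definite on the sum. This gives "$\ge$".

For the converse, take a smooth partition $\zeta_0^2+\sum_a\zeta_a^2=1$ with gradients $O(1/\rho)$, where $\rho>\rho_0$. Here $\zeta_a$ equals $1$ within distance $\rho$ of $\mathbf x_R^a$ and vanishes beyond distance $2\rho$. The IMS localization formula [11] is

$$(f,\mathcal L_Rf)=\sum(\zeta f,\mathcal L_R\,\zeta f)-\sum\|f\nabla\zeta\|^2,$$

with sums over the partition. Together with (6.1) it gives

$$(f,\mathcal L_Rf)\ge\sum_a(\zeta_af,\mathcal L^a\zeta_af)+\tfrac G2\|\zeta_0f\|^2-\big(C\rho^{-2}+o(1)\big)\|f\|^2,$$

where $\mathcal L^a$ is translated to its centre.

By subsection 6.3 there is $c_0\in(0,G/2)$ such that each $\mathcal L^a\ge c_0$ on the orthogonal complement of its negative eigenfunctions. Require each $\zeta_af$ to lie in that complement. This imposes at most $\sum_a\operatorname{ind}\mathcal L^a$ linear conditions on $f$. Under these conditions the right side is at least $(c_0-C\rho^{-2}-o(1))\|f\|^2$. It is positive if we take first $\rho$ and then $R$ large. This gives "$\le$".

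**6.5 The count.** If both the vectors $\mathbf k_j$ and the phases converge, the origin is a centre. By (6.2), $\operatorname{ind}\mathcal L$ is locally constant on the set of regular non-resonant $[0,N]$ solitons. In particular it does not depend on the phases.

Choose phases $\phi_j^0$ such that the lines $2\mathbf k_j\cdot\mathbf x+\phi_j^0=0$ are distinct and no three meet at a point. Let $\mathbf x_{jl}$ be their crossing points. For the phases $R\phi_j^0$, the points $R\mathbf x_{jl}$ are centres. The limit at $R\mathbf x_{jl}$ is a two line soliton with vectors $\mathbf k_j,\mathbf k_l$. By (6.2), $\operatorname{ind}\mathcal L$ is the sum of the indices of these two line solitons.

A pair of type (P) or (O) contributes $0$ by (a).

For a pair of type (B), rotate one line until $\theta_{jl}=\pi/2$. Condition (B) persists, so the index does not change. At the end $A_{jl}=1$ and $\tau=(1+X_j)(1+X_l)$, so the variables separate. The operator $-\partial_x^2-2k^2/\cosh^2kx$ has the simple eigenvalue $-k^2$ and the remaining spectrum $[0,\infty)$. Hence the only spectrum of $\mathcal L$ below $G$ is the simple eigenvalue

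$$m^2-k_j^2-k_l^2=m^2(1-\cos^2\delta_j-\cos^2\delta_l).$$

It is negative because $\delta_j+\delta_l<\pi/2$. The pair contributes exactly $1$, and Theorem 2 is proved. ∎

**6.6 Examples.** Assign to the $j$-th line the closed arc of $\mathbb R/\pi\mathbb Z$ with half-length $\delta_j$, centred at the direction of $\mathbf k_j$. Type (B) means that two arcs are disjoint. Type (P) means that one lies in the interior of the other. So $b$ is the number of pairs of disjoint arcs.

Take $r$ nested arcs, where $1\le r\le N-1$. Add a small arc that lies inside exactly $r'$ of them, $0\le r'\le r$, and is disjoint from the others. Make the remaining arcs disjoint from all the rest. Then

$$b=\frac{N(N-1)}2-\frac{r(r-1)}2-r',$$

so every value from $0$ to $N(N-1)/2$ occurs.

The maximum is attained, for instance, by $N$ valleys at equal angles $\pi/N$ with all $k_j>m\cos(\pi/2N)$. This holds for any positions of the valleys, including those where they all meet in one place.

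## 7. Conclusions

For regular non-resonant multi line solitons, the dressing yields every polynomially bounded wave function of the first auxiliary problem. In the elliptic case without guiding lines, it also fixes the position of $E$ in the spectrum. The number $b$ of bound states below $E$ is an integral of the NVN-I motion, and $H\ge E$ holds exactly when $b=0$.

Non-resonance cannot simply be dropped. Take the sum of two orthogonal valleys with $k_1^2+k_2^2=-2E$. Then $E$ is an eigenvalue, with eigenfunction $1/(\cosh k_1x\,\cosh k_2y)$. Resonant solitons, the singular periodic solutions and the solutions with functional parameters are not treated here.
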